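\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bis}[1]{\rightleftharpoons_{#1}}
\newcommand{\ML}{\ensuremath{\mathsf{ML}}}
\newcommand{\MTL}{\ensuremath{\mathsf{MTL}}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}^0}}

\title{A Van Benthem Theorem for Teams and Small-Depth Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontinen, M\"uller, Schnoor and Vollmer proved that modal team logic \MTL{}
expresses exactly the bisimulation-invariant first-order properties of Kripke
models with teams. We show that on finite models first-order definability can be
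weakened to membership in non-uniform \AC, and we determine how much further it
can be weakened. For each fixed $d$, an invariant property with circuits of depth
$d$ and size $n^{\lg^{(d+8)}n}$ is \MTL-definable, where $\lg^{(i)}$ is the
$i$-fold logarithm. On the other hand, there is an invariant property outside
\MTL{} that has circuits of depth $d+8$ and size $n^{O(\lg^{(d)}n)}$ for every
$d$. For polynomial size, the critical depth is $(1+o(1))\log^*n$. We also show
that an invariant first-order sentence of quantifier rank $q$ translates into
\MTL{} with modal depth $2^q-2$, which is optimal.
\end{abstract}

\section{Introduction}

Bisimulation is the standard notion of behavioral equivalence for transition
systems, and modal logic is the simplest language that respects it. By van
Benthem's theorem \cite{vB}, modal logic \ML{} expresses every
bisimulation-invariant first-order property of pointed Kripke models. Rosen
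\cite{Rosen} proved the same for finite models. Otto \cite{Otto04} gave a common
proof of both results, with the optimal modal depth $2^q-1$ for quantifier
rank~$q$.

In team semantics, brought to modal logic by V\"a\"an\"anen \cite{Vaa}, formulas
are evaluated on sets of worlds. Bisimulation characterizations are known for the
logics with dependence atoms \cite{HLSV} and with inclusion atoms \cite{HS}. Both
are contained in modal team logic \MTL, which has classical negation. Kontinen,
M\"uller, Schnoor and Vollmer \cite{KMSV} showed that \MTL{} is the
bisimulation-invariant fragment of first-order logic over models with teams.
Related theorems hold for special classes of frames \cite{DO} and for inquisitive
modal logic \cite{CO}. Recent accounts of the area are \cite{BCY,Otto26}.

How much of the first-order hypothesis do such theorems need? Some hypothesis is
necessary. The invariant fragment of monadic second-order logic is the
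$\mu$-calculus \cite{JW}, also on finite models \cite{CDK}, and that of polynomial
time is the higher-dimensional $\mu$-calculus \cite{Otto99}. The proofs in
\cite{Rosen,Otto04,KMSV} rest on locality with a constant radius, which is still
available for order-invariant first-order logic \cite{GS}. It is not available
for first-order logic with arbitrary numerical predicates, that is, for the
circuit class \AC. There Anderson, van Melkebeek, Schweikardt and Segoufin
\cite{AMSS} showed that the locality radius is polylogarithmic, and that this is
tight.

We prove that the characterization nevertheless holds for \AC{} and somewhat
beyond. For a bisimulation-invariant team property $P$ of finite models, the
following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is expressible in \MTL,
\item $P$ is expressible in first-order logic,
\item $P$ is in non-uniform \AC,
\item for every large $n$, a circuit of some depth $d$ and size $n^c$ with
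      $\max\{c,d\}\le\lg^{(d+8)}n$ decides $P$ on models with $n$ worlds.
\end{enumerate}
To our knowledge, the implication from (iii) to (i) is new even for pointed
models and \ML. The closest precedent is due to Rossman \cite{Ros}, who derived
the finite homomorphism preservation theorem from \AC{} lower bounds. We take
from his work the idea of reducing a hard graph problem to an arbitrary property
that satisfies the semantic condition.

We then show that (iv) is nearly the weakest possible condition of its kind. At
constant depth, the number of logarithms is correct up to an additive constant. At
polynomial size, the characterization holds up to depth
$\log^*n-\log^*\log^*n-9$ and fails at depth $\log^*n+8$. We do not close the gap
between these two depths. Finally, we determine the exact modal depth in the
theorem of \cite{KMSV}, over all models and over finite ones.

\section{Preliminaries}

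Fix a finite set $X$ of propositional variables with $p\in X$. A \emph{Kripke
model} $M=(W,R,V)$ has a nonempty set $W$ of worlds, a relation
$R\subseteq W\times W$ and a valuation $V\colon X\to2^W$. A \emph{team} is a set
$T\subseteq W$, possibly empty. A \emph{team property} is an isomorphism-closed
class of pairs $(M,T)$. It \emph{separates} two pairs if it contains exactly one
of them.

Formulas of \MTL{} are built from literals with ${\sim}$, $\wedge$, $\vee$,
$\Diamond$ and $\Box$. A team satisfies a literal if all its worlds do. The
connectives ${\sim}$ and $\wedge$ are classical, and $\varphi\vee\psi$ holds in
the unions of a team satisfying $\varphi$ and a team satisfying $\psi$. The team
$T$ satisfies $\Box\varphi$ if its image $R[T]$ satisfies $\varphi$. It satisfies
$\Diamond\varphi$ if $\varphi$ holds in some subset of $R[T]$ that contains a
successor of each world of $T$.

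For worlds, $w_1\bis0w_2$ means that they satisfy the same variables. We write
$w_1\bis{k+1}w_2$ if $w_1\bis0w_2$ and every successor of either world is
$\bis k$-related to a successor of the other. Full bisimilarity is written
$\bis{}$. These relations are lifted to teams as in \cite{HLSV,KMSV}: every world
of either team must be related to a world of the other. A property is
\emph{$k$-invariant} if it separates no two $k$-bisimilar pairs, and
\emph{bisimulation-invariant} if it separates no two bisimilar pairs. Two finite
pairs that are $k$-bisimilar for all $k$ are bisimilar.

We use \MTL{} only through the following part of the main theorem of \cite{KMSV}
and its proof.

\begin{proposition}[\cite{KMSV}]\label{prop:kmsv}
A team property is expressed by an \MTL-formula of modal depth at most $k$ if and
only if it is $k$-invariant. In that case it is also expressed by a first-order
sentence with a unary predicate for the team.
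\end{proposition}

This also holds over finite models, because a $k$-invariant property of finite
models is the finite part of its closure under $\bis k$.

\emph{Circuits} consist of AND and OR gates of unbounded fan-in, with negations at
the inputs. The size is the number of gates. Negating a circuit changes neither
its size nor its depth. Logarithms are binary. We put $\exp_0(x)=x$,
$\exp_{i+1}(x)=2^{\exp_i(x)}$ and $\lg x=\max\{1,\log x\}$. The $i$-fold iterate
of $\lg$ is $\lg^{(i)}$, and $\log^*x$ is the least $i$ with $\lg^{(i)}x=1$.

\section{Main Result: \MTL{} and Small-Depth Circuits}

A pair $(M,T)$ with worlds $1,\dots,n$ is encoded by the adjacency matrix of $R$
and the characteristic vectors of $T$ and of the sets $V(x)$.

\begin{definition}
A circuit \emph{decides $P$ on $n$ worlds} if it accepts exactly the encodings of
the members of $P$ with $n$ worlds. The property $P$ is in \AC{} if there are such
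circuits for all $n$, of constant depth and polynomial size. No uniformity is
required.
\end{definition}

Adding isolated worlds outside the team preserves bisimilarity. So if $P$ is
bisimulation-invariant, a circuit for $n$ worlds also decides $P$ on smaller
models.

\begin{theorem}\label{thm:main}
For a team property $P$ of finite models, the following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is expressed by an \MTL-formula,
\item $P$ is bisimulation-invariant and expressed by a first-order sentence,
\item $P$ is bisimulation-invariant and in \AC,
\item $P$ is bisimulation-invariant, and for every sufficiently large $n$ there
      are $c,d\ge1$ with
      \[\max\{c,d\}\le\lg^{(d+8)}n\]
      such that a circuit of depth at most $d$ and size at most $n^c$ decides $P$
      on $n$ worlds,
\item $P$ is $k$-invariant for some $k$.
\end{enumerate}
\end{theorem}

The new conditions are (iii) and (iv). The equivalence of the others already
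follows from Proposition~\ref{prop:kmsv} and Rosen's theorem, by adding a root
whose successors form the team. Note that $c$ and $d$ in (iv) may depend on $n$.

The proof studies \emph{witnesses} against (v), which are two $k$-bisimilar pairs
separated by $P$. Section~\ref{sec:lanes} shows that a small circuit bounds $k$.
This is enough for (iii). Under (iv), however, the bound grows with $n$.
Section~\ref{sec:switch} therefore shows that a small circuit also allows us to
shrink a witness, which is impossible for a minimal one. Two results from the
literature are used, and they are stated in Appendix~\ref{app}.

\subsection{Lane Graphs and Modal Depth}\label{sec:lanes}

A \emph{lane graph} of length $K$ is a finite directed graph $L$ with layers
$L_0,\dots,L_K$. Its edges lead from one layer to the next, every vertex outside
$L_K$ has a successor, and every vertex in $L_K$ has an \emph{exit} in $\{1,2\}$.
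The \emph{type} of a vertex in $L_K$ is its exit. The type of any other vertex is
the set of types of its successors.

\begin{definition}\label{def:product}
Let $(M_1,T_1)\bis K(M_2,T_2)$, let $L$ be a lane graph of length $K$, and let
$x\in L_0$. The model with team $M[L,x]$ is defined as follows.
\begin{itemize}
\item It contains disjoint copies of $M_1$ and $M_2$. Its other worlds are the
      triples $(w_1,w_2,y)\in W_1\times W_2\times L_l$ with $0\le l\le K$ and
      $w_1\bis{K-l}w_2$. A triple satisfies the variables true in $w_1$.
\item There is an edge from one triple to another if there is an edge in each of
      the three components.
\item If $y\in L_K$ has exit $i$, then $(w_1,w_2,y)$ has edges to the successors
      of $w_i$ in the copy of $M_i$.
\item The team consists of the triples $(w_1,w_2,x)$ with $w_1\in T_1$ and
      $w_2\in T_2$.
\end{itemize}
\end{definition}

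\begin{lemma}\label{lem:lanes}
Up to bisimilarity, $M[L,x]$ depends on $L$ and $x$ only through the type of $x$.
If all paths from $x$ to $L_K$ end with exit $i$, then $M[L,x]\bis{}(M_i,T_i)$.
\end{lemma}

\begin{proof}
For the first claim, relate $(w_1,w_2,y)$ to $(w_1,w_2,y')$ whenever $y$ and $y'$
have the same layer and type, and take the identity on the copies of $M_1$ and
$M_2$. This is a bisimulation.

For the second, relate the copy of $M_i$ to $M_i$, and relate $(w_1,w_2,y)$ to
$w_i$ whenever $y$ is reachable from $x$. If $y\in L_l$ with $l<K$, every
successor of $w_i$ extends to a successor triple, because $w_1\bis{K-l}w_2$ and
$y$ has a successor. Likewise every world of $T_i$ extends to a triple in the
team. The remaining conditions are immediate.
\end{proof}

Let $\varepsilon\in(0,1]$ be the constant of Theorem~\ref{thm:cost}, let
$\beta=6/\varepsilon$, and put
\[K(c,d)=2\lceil(\beta cd)^d\rceil.\]

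\begin{proposition}\label{prop:depth}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$
and $c,d\ge1$ with $K(c,d)\le\log n$. Let $P$ be bisimulation-invariant and
decided on $n$ worlds by a circuit of depth at most $d$ and size at most $n^c$.
Then $P$ separates no two $K(c,d)$-bisimilar pairs with at most $n^{1/4}$ worlds
each.
\end{proposition}

\begin{proof}
Write $K=K(c,d)=2k$ and suppose that $P$ separates two such pairs $(M_1,T_1)$ and
$(M_2,T_2)$. We reduce distance-$k$ connectivity to $P$.

Start with the lane graph $B$ whose layers are copies of $\{1,2\}$, whose edges
are the straight edges $i\to i$, and in which the last copy of $i$ has exit $i$.
By Lemma~\ref{lem:lanes}, $P$ separates $M[B,1]$ and $M[B,2]$. For
$l=K-1,\dots,0$, in this order, we add one of the crossing edges $1\to2$ and
$2\to1$ between layers $l$ and $l+1$, so that this remains true.

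To see that this is possible, let $\tau_1,\tau_2$ be the types in layer $l+1$.
The types in layer $l$ are $\{\tau_1\}$ and $\{\tau_2\}$. A crossing edge changes
one of them, whichever we choose, to $\{\tau_1,\tau_2\}$. All edges before layer
$l$ are still straight, so the changed start vertex receives the same type under
both choices. The truth value of $P$ at this type differs from one of the two old
values. We keep the lane with that old value and change the other one.

By symmetry we may assume that at least $k$ of the $K$ steps received the edge
$2\to1$. Call exactly $k$ of these steps \emph{active}. Let $G$ be an undirected
graph on $\nu=\lfloor n^{1/4}\rfloor$ vertices with distinguished vertices
$u_0,u_1$. Extend $B$ to a lane graph $B_G$ by adding a copy of the vertex set of
$G$ to each layer.
\begin{itemize}
\item In a step with crossing edge $2\to1$, a vertex $u$ of $G$ has edges to $1$
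      and to $u$. If the step is active, it also has edges to its neighbors in
      $G$.
\item In a step with crossing edge $1\to2$, it has edges to $2$ and to $u$.
\item In the last layer, $u_1$ has exit $2$ and the other vertices of $G$ have
      exit $1$.
\end{itemize}
We claim that in every layer $u$ has the type of $2$ if its distance to $u_1$ is
at most the number of remaining active steps, and the type of $1$ otherwise. This
follows by downward induction on the layer. In a step of the first kind, the types
of $1$ and $2$ are $\{\tau_1\}$ and $\{\tau_1,\tau_2\}$, and $u$ gets the second
exactly if one of its successors has type $\tau_2$. In a step of the second kind,
they are $\{\tau_1,\tau_2\}$ and $\{\tau_2\}$, and $u$ gets the second exactly if
its next copy has type $\tau_2$.

Hence the truth value of $P$ on $M[B_G,u_0]$ tells whether $u_0$ and $u_1$ have
distance at most $k$. This model has at most $(K+1)n^{1/2}(\nu+2)+2n^{1/4}\le n$
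worlds. Its set of worlds does not depend on $G$, and each bit of its encoding is
a constant or an edge bit of $G$. So distance-$k$ connectivity has a circuit of
depth at most $d$ and size at most $n^c\le\nu^{5c}$. Since $2\le k\le\nu^{1/5}$,
Theorem~\ref{thm:cost} gives $5c\ge\varepsilon k^{1/d}/d\ge6c$, a contradiction.
\end{proof}

\subsection{A Switching Lemma for Coverings of Trees}\label{sec:switch}

A \emph{tree of height $h$} is a finite rooted tree whose leaves all have depth
$h$. A \emph{subtree} is a set of nodes that contains the root and is closed under
parents. A \emph{covering} is a map $f$ between trees that sends the root to the
root and the children of each node $v$ onto the children of $f(v)$. The aim of
this subsection is the following small-model property.

\begin{proposition}\label{prop:small}
Let $r$ be an integer exceeding a suitable absolute constant, let
$1\le h,\Delta,|\Lambda|\le r$, and let $N\ge\exp_{\Delta+4}(r)$ be a power of
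two. Let $D$ be the complete $N$-ary tree of height $h$. Let $Z$ be a tree of
height $h$ with at most $N^{1/3}$ nodes and a labeling
$\lambda\colon Z\to\Lambda$.

Let $\mathcal C$ be a circuit of depth at most $\Delta$ and size at most $N^r$
that reads $\Lambda$-labelings of $D$, each input bit being determined by the
label of one node. Suppose that $\mathcal C$ accepts $\lambda\circ f$ for every
covering $f\colon D\to Z$. Then $\mathcal C$ accepts $\lambda\circ f'$ for some
covering $f'\colon D\to Z'$ of a subtree $Z'\subseteq Z$ with
$|Z'|\le\exp_{\Delta+2}(r)$.
\end{proposition}

We fix these data for the rest of the subsection and put
\[\ell=\log N,\qquad s=8r^2,\qquad t=8r^3,\qquad \theta=N^{-1/(2r)}.\]
We will construct coverings in which a few children of each node of $Z$ are copied
very often and the others rarely. Each layer of the circuit forces us to enlarge
the set of frequent children, at the cost of one exponential.

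\begin{definition}
A \emph{selector} is a function that maps each inner node of $Z$ to one of its
children. Let $\Sigma$ be a set of selectors.
\begin{itemize}
\item Words over $\Sigma$ act on nodes of $Z$ by composition. The
      \emph{$\Sigma$-color} of $a\in Z$ is the function $w\mapsto\lambda(w(a))$ on
      the words of length at most $h-\operatorname{depth}(a)$.
\item A \emph{restriction} over $\Sigma$ is a map $\rho$ from the non-root nodes
      of $D$ to $\Sigma\cup\{*\}$. Nodes with value $*$ are \emph{stars}.
\item A map $f\colon D\to Z$ is \emph{$\rho$-admissible} if it preserves the root
      and the following holds for each node $v$ with parent $u$: $f(v)$ is a child
      of $f(u)$, and $f(v)=\rho(v)(f(u))$ unless $v$ is a star.
\item A Boolean function $g$ of $f$ is a \emph{$(\rho,\Sigma)$-junta} if there is
      a subtree $J\subseteq D$ with $|J|\le t$ such that, for $\rho$-admissible
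      $f$, the value $g(f)$ is determined by the $\Sigma$-colors of the nodes
      $f(v)$, $v\in J$.
\end{itemize}
\end{definition}

Let $\Sigma'\supseteq\Sigma$ be nonempty. The \emph{random $\Sigma'$-extension}
$\rho'$ of $\rho$ treats the stars of $\rho$ independently. Each remains a star
with probability $\theta$, and otherwise receives a uniformly random element of
$\Sigma'$. All other values are kept. Every $\rho'$-admissible map is
$\rho$-admissible, and every $(\rho,\Sigma)$-junta is a $(\rho',\Sigma')$-junta.

\begin{lemma}\label{lem:switch}
Let $y\ge r^4$ be an integer, let $y'=2^{y^{r+3}}$, and assume
$\ell\ge2^{(y')^2}$. For every set $\Sigma$ of fewer than $y$ selectors there is a
nonempty set $\Sigma'\supseteq\Sigma$ of fewer than $y'$ selectors with the
following property. If $\rho$ is a restriction over $\Sigma$ and $g$ is a
disjunction or a conjunction of $(\rho,\Sigma)$-juntas, then $g$ is a
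$(\rho',\Sigma')$-junta with probability at least $1-2N^{-2r}$.
\end{lemma}

\begin{proof}
In this proof, ``color'' means $\Sigma$-color. There are at most $y^r$ words of
length at most $h$, and hence at most $(r+1)^{y^r}\le2^{y^{r+1}}\le y'$ colors.
Note that $t\le y$ and $(2y')^t\le\ell$.

\emph{The new selectors.}
A \emph{pattern} is a rooted tree with at most $t$ nodes, in which every node
carries a color and every non-root node carries a mark from $\Sigma\cup\{*\}$. It
is \emph{realized at} $a\in Z$ if there is a color-preserving map $e$ from the
pattern to $Z$ that sends the root to $a$, sends children to children, and
satisfies $e(v)=\sigma(e(u))$ whenever $v$ is a child of $u$ with mark
$\sigma\in\Sigma$. A pattern is \emph{numbered} if its nodes are $1,2,\dots$.
Each number up to $t$ is either unused or has a parent, a color and a mark (the
root only a color). So there are at most
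\[\bigl(1+t\cdot2^{y^{r+1}}\cdot y\bigr)^t\le2^{2y^{r+2}}\le y'-y\]
numbered patterns. For each pattern $\pi$, up to isomorphism, choose a selector
$\sigma_\pi$ such that for every inner node $a$ of $Z$,
\begin{equation}\label{eq:witness}
\text{if $\pi$ is realized at a child of $a$, then it is realized at
$\sigma_\pi(a)$.}
\end{equation}
Let $\Sigma'$ consist of $\Sigma$ and all $\sigma_\pi$. Then $|\Sigma'|<y'$.

\emph{Terms and flowers.}
Juntas are closed under negation, so we may assume that $g$ is a disjunction. A
\emph{term} is a subtree $S\subseteq D$ with $|S|\le t$, called its
\emph{support}, together with a color for each $v\in S$. A map $f$ satisfies the
term if $f(v)$ has the prescribed color for all $v\in S$. On $\rho$-admissible
maps, $g$ is the disjunction of a set $F$ of terms, and
$|F|\le(|D|y')^t\le N^{(r+2)t}$. With the values of $\rho$ as marks, each term
$\tau$ is a pattern. We write $\tau|v$ for the pattern formed by $v$ and its
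descendants in $\tau$.

A \emph{flower} consists of terms $\tau_0,\dots,\tau_{\ell^3}$ with distinct
supports $S_0,\dots,S_{\ell^3}$ such that
\begin{itemize}
\item all intersections $S_i\cap S_j$ with $i\ne j$ are the same subtree $C$, and
\item each $\tau_i$ is isomorphic to $\tau_0$, as a pattern, by an isomorphism
      that fixes $C$ pointwise.
\end{itemize}
Every set of more than $\ell^{4t+1}$ terms contains a flower. Indeed, a support
belongs to at most $(y')^t\le\ell$ terms, so there are more than
$\ell^{4t}\ge t!\,(y'\ell^3)^t$ supports. By Theorem~\ref{thm:sunflower}, some
$y'\ell^3+1$ of them have the same pairwise intersection $C$. Take one term for
each of these supports and number its nodes, starting with those of $C$ in a fixed
order. At least $\ell^3+1$ of the terms give the same numbered pattern, and they
form a flower.

Starting from $F$, repeatedly choose a flower in the current set and delete its
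term $\tau_0$, until no flower is left. This process does not depend on $\rho'$.
It uses at most $|F|$ flowers and ends with a set $F_0$ of at most $\ell^{4t+1}$
terms.

\emph{The deleted terms are redundant.}
Call a flower \emph{good} if there is an $i\ge1$ such that
$\rho'(v)=\sigma_{\tau_i|v}$ for every star $v$ of $\rho$ in $S_i\setminus C$. For
each $i$ this has probability at least $(2y')^{-t}\ge1/\ell$. These events are
independent, since the sets $S_i\setminus C$ are disjoint. So all the flowers we
used are good, except with probability at most
\[N^{(r+2)t}(1-1/\ell)^{\ell^3}\le N^{(r+2)t-\ell}\le N^{-2r}.\]

Let a flower be good with index $i$, and let $f$ be a $\rho'$-admissible map
satisfying $\tau_0$. We claim that $f$ satisfies $\tau_i$. The two terms agree on
$C$. For $v\in S_i\setminus C$ we show, by induction on the depth of $v$, that
$\tau_i|v$ is realized at $f(v)$. In particular, $f(v)$ has the prescribed color.

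Let $u$ be the parent of $v$. First, $\tau_i|v$ is realized at some child $a$ of
$f(u)$, where $a=\rho(v)(f(u))$ if $\rho(v)\ne*$. If $u\in C$, take $a=f(v_0)$,
where $v_0\in S_0$ corresponds to $v$. This works because $v_0$ is a child of $u$
with the same mark as $v$, and $f$ realizes $\tau_0|v_0$. If $u\notin C$, take the
image of $v$ under a realization of $\tau_i|u$ at $f(u)$. Now if $\rho(v)\ne*$,
then $f(v)=a$. If $\rho(v)=*$, then $f(v)=\sigma_{\tau_i|v}(f(u))$, and
\eqref{eq:witness} applies. This proves the claim.

Thus, if all the flowers we used are good, $g$ equals the disjunction of $F_0$ on
$\rho'$-admissible maps.

\emph{The remaining terms contain few stars.}
Let $U$ be the subtree formed by the root and all supports in $F_0$. Then
$|U|\le\ell^{5t}\le N^{1/(4r)}$, where the second inequality holds because
$\ell\ge2^{2^r}$ and $r$ is large. The probability that $U$ contains at least $s$
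stars of $\rho'$ is at most
\[(|U|\theta)^s\le N^{-s/(4r)}=N^{-2r}.\]
Otherwise let $J$ be the smallest subtree containing the stars of $\rho'$ in $U$.
Then $|J|\le1+(s-1)h\le t$. For $v\in U$, let $u$ be the last node on the path from
the root to $v$ that is the root or a star of $\rho'$. Then $u\in J$, and there is
a word $w$ over $\Sigma'$ with $f(v)=w(f(u))$ for all $\rho'$-admissible $f$. So
the $\Sigma'$-color of $f(u)$ determines the $\Sigma$-color of $f(v)$. Hence the
disjunction of $F_0$ is a $(\rho',\Sigma')$-junta.
\end{proof}

Reducing gates to functions of few variables by random restrictions goes back to
Ajtai \cite{Ajtai83} and to Furst, Saxe and Sipser \cite{FSS}. Restrictions that
tie inputs together are used in \cite{RST,COST}, and sunflowers are used to
simplify disjunctions by Razborov \cite{Raz}. What is specific to our setting is
the choice of selectors, which adapts the restriction to an arbitrary tree $Z$.

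\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $y_0=r^4$ and $y_{j+1}=2^{y_j^{r+3}}$. We have $y_0^{r+4}\le\exp_2(r)$ and
$y_{j+1}^{r+4}\le2^{y_j^{r+4}}$, so
\[y_j^{r+4}\le\exp_{j+2}(r)\quad\text{for all $j$.}\]
In particular $\ell\ge\exp_{\Delta+3}(r)\ge2^{y_\Delta^2}$. We may therefore apply
Lemma~\ref{lem:switch} in $\Delta$ rounds, starting with $\Sigma_0=\emptyset$ and
the restriction $\rho_0$ that has only stars. This gives sets $\Sigma_j$ with
$|\Sigma_j|<y_j$ and random restrictions $\rho_j$.

View each gate of $\mathcal C$ as a function of $f$, by evaluating it on
$\lambda\circ f$. The inputs are $(\rho_0,\Sigma_0)$-juntas, since $h+1\le t$. By
the lemma and a union bound, with probability at least $1-2N^{-r}$ every gate of
depth $j$ is a $(\rho_j,\Sigma_j)$-junta, for all $j\le\Delta$.

The non-root nodes are stars of $\rho_\Delta$ independently, with probability
$\theta^\Delta\ge N^{-1/2}$. By the Chernoff bound, every inner node of $D$ has at
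least $\sqrt N/2\ge|Z|+t$ children that are stars, except with probability at most
$N^re^{-\sqrt N/8}$. Fix an outcome $\rho=\rho_\Delta$ with both properties, and
let $J$ be the subtree that determines the output gate.

Define a $\rho$-admissible covering $f\colon D\to Z$ from the root downwards. At a
node $u$, the values of the non-star children are forced, and we map the star
children onto the children of $f(u)$. By assumption, $\mathcal C$ accepts
$\lambda\circ f$. Let $Z'$ be the closure of $f(J)$ under the selectors in
$\Sigma_\Delta$. It is a subtree of height $h$, and
\[|Z'|\le t\,y_\Delta^r\le\exp_{\Delta+2}(r).\]
Define $f'\colon D\to Z'$ from the root downwards as well. On $J$ it agrees with
$f$. Non-star nodes outside $J$ receive their forced values, which lie in $Z'$.
Each inner node $u$ has at least $|Z|$ star children outside $J$, and we map them
onto the children of $f'(u)$ in $Z'$. Then $f'$ is a covering of $Z'$. It is
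$\rho$-admissible and agrees with $f$ on $J$, so $\mathcal C$ accepts
$\lambda\circ f'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof of the implications
(v) $\to$ (i) $\to$ (ii) $\to$ (iii) $\to$ (iv)}

\begin{proof}
The first two are Proposition~\ref{prop:kmsv}. For the third, replace quantifiers
by gates of fan-in $n$. The fourth holds because $\lg^{(d+8)}n\to\infty$ for fixed
$d$.
\end{proof}

\subsubsection{Proof of the implication (iv) $\to$ (v)}

\begin{proof}
Suppose that $P$ satisfies (iv) and is not $k$-invariant for any $k$. Let $\mu(k)$
be the least $m$ such that $P$ separates two $k$-bisimilar pairs with at most $m$
worlds each. For each $m$ there are only finitely many pairs of that size up to
isomorphism, and those separated by $P$ are not bisimilar. Hence
$\mu(k)\to\infty$. Take a large $k$, put $m=\mu(k)$, and fix
\[(M_1,T_1)\bis k(M_2,T_2),\qquad(M_1,T_1)\in P,\qquad(M_2,T_2)\notin P,\]
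with at most $m$ worlds each. We construct a smaller witness for the same $k$.

\emph{Parameters.}
Apply (iv) with $n=2^m$. Increasing $c$, we may assume $c=\lg^{(d+8)}n\ge d$.
Since $n\le\exp_{d+8}(c)$, the number $c$ tends to infinity with $k$. In
particular $c>1$, and so $m=\exp_{d+7}(c)$. Put
\[K=K(c,d),\quad h=K+1,\quad\Delta=d+1,\quad r=\lfloor\exp_2(c)\rfloor,\quad
N=2^{\lfloor m/(h+1)\rfloor},\]
and $\Lambda=(2^X\cup\{\bot\})^2$. We have $K\le2\lceil(\beta c^2)^c\rceil$. So
for large $k$, the numbers $h$, $\Delta$, $|\Lambda|$ and $2(h+1)(c+1)$ are at
most $r$, and $r\le\log m$. It follows that $N\ge2^{\sqrt m}$ and
\begin{equation}\label{eq:par}
\begin{gathered}
N^{h+1}\le n\le N^{2(h+1)},\qquad 2n^c+1\le N^r,\qquad
N\ge m\ge\exp_{\Delta+4}(r),\\
(m+1)^{2(h+1)}\le N^{1/3}\le n^{1/4}.
\end{gathered}
\end{equation}
Proposition~\ref{prop:depth} applies and shows that $k<K$.

\emph{Merging the witness into one tree.}
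A $\Lambda$-labeled tree $Y$ of height $h$ describes two models with teams, $Y^1$
and $Y^2$. The worlds of $Y^i$ are the non-root nodes. Call a node
\emph{$i$-present} if the $i$-th component of its label is not $\bot$. That
component is then the set of variables true at the node; at other nodes all
variables are false. Each world has edges to its $i$-present children, and the
team consists of the $i$-present children of the root.

We build such a tree $Z$. Each non-root node carries a pair $(w_1,w_2)$ with
$w_i\in W_i\cup\{\bot\}$. The $i$-th component of its label is the set of
variables true in $w_i$, or $\bot$ if $w_i=\bot$. The label of the root is
arbitrary. For a non-root node let $A_i$ be the set of successors of $w_i$, which
is empty if $w_i=\bot$. For the root let $A_i=T_i$. A node of depth $l<h$ has one
child carrying $(\bot,\bot)$, and one child for each of the following pairs:
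\begin{itemize}
\item if $l\le k$, all $(v_1,v_2)\in A_1\times A_2$ with $v_1\bis{k-l}v_2$,
\item if $l>k$, all $(v_1,\bot)$ with $v_1\in A_1$ and all $(\bot,v_2)$ with
      $v_2\in A_2$.
\end{itemize}
In both cases the worlds of $M_i$ carried by the children are exactly the elements
of $A_i$. For $l\le k$ this follows from the back-and-forth conditions. Therefore
$Z^i\bis K(M_i,T_i)$. Since $|Z|\le(m+1)^{2(h+1)}\le n^{1/4}$,
Proposition~\ref{prop:depth} gives $Z^1\in P$ and $Z^2\notin P$.

At depths $1,\dots,k+1$, the two components of each label are equal. Hence
\begin{equation}\label{eq:sub}
Y^1\bis kY^2\quad\text{for every subtree $Y\subseteq Z$ of height $h$.}
\end{equation}

\emph{Shrinking the tree.}
The complete $N$-ary tree $D$ of height $h$ has at most $n$ nodes. Two copies of
the circuit for $P$ give a circuit $\mathcal C$ that accepts a labeling of $D$
exactly if $D^1\in P$ and $D^2\notin P$. It has depth at most $\Delta$ and size at
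most $2n^c+1$, and each of its input bits is determined by the label of one node.

If $Y\subseteq Z$ is a subtree and $D$ is labeled through a covering
$f\colon D\to Y$, then the graph of $f$ shows that $D^i\bis{}Y^i$ for $i=1,2$. So
$\mathcal C$ accepts this labeling if and only if $Y^1\in P$ and $Y^2\notin P$. In
particular, it accepts all coverings of $Z$. By \eqref{eq:par},
Proposition~\ref{prop:small} applies. It yields a subtree $Y$ of height $h$ with
$Y^1\in P$, $Y^2\notin P$ and
\[|Y|\le\exp_{d+3}(r)\le\exp_{d+5}(c)<m.\]
Together with \eqref{eq:sub}, this contradicts $m=\mu(k)$.
\end{proof}

\section{Consequences and Optimality}

\subsection{Numerical Predicates and Pointed Models}

A first-order sentence with built-in numerical predicates is
\emph{Arb-invariant} if its truth on finite models does not depend on how the
worlds are numbered. Such sentences define properties in \AC{} (see \cite{AMSS}).

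\begin{corollary}
On finite models, the bisimulation-invariant fragments of \AC{} and of
Arb-invariant first-order logic are \MTL{} for team properties and \ML{} for
properties of pointed models. A bisimulation-invariant team property with circuits
of constant depth $d$ and size $n^c$, for a constant $c\ge1$, is expressible with
modal depth at most $2\lceil(\beta cd)^d\rceil$.
\end{corollary}

\begin{proof}
For teams this is Theorem~\ref{thm:main}. The depth bound follows from
Proposition~\ref{prop:depth} with $n\to\infty$ and Proposition~\ref{prop:kmsv}.
Let $Q$ be an invariant property of pointed models in \AC. The team property
``some world of $T$ has $Q$'' is invariant and in \AC, hence $k$-invariant for
some $k$. Singleton teams show that $Q$ is invariant under $\bis k$, and so $Q$ is
\ML-definable.
\end{proof}

\subsection{The Size--Depth Threshold}

We now show that condition (iv) cannot be relaxed by much.

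\begin{theorem}\label{thm:upper}
There is a bisimulation-invariant team property $P_*$ that is not expressible in
\MTL{} on finite models and has the following circuits. For all sufficiently large
$n$ and all $d\ge1$, it is decided on $n$ worlds in depth $d+8$ and size
$n^{O(\lg^{(d)}n)}$. The implied constant is absolute.
\end{theorem}

\begin{proof}
We use nested counters in the manner of Stockmeyer \cite{Sto}. Let
$e_i=\exp_i(1)$. A world is a \emph{$0$-code}, with value $0$, if it has no
successor. It is an \emph{$(i+1)$-code} with value $x\in\{0,\dots,e_{i+1}-1\}$ if
\begin{itemize}
\item all its successors are $i$-codes, and every value $a<e_i$ occurs among them,
\item a successor with value $a$ satisfies $p$ if and only if the $a$-th binary
      digit $x_a$ of $x$ is $1$.
\end{itemize}
By induction, the value of an $i$-code is unique. A team is \emph{$j$-complete} if
it consists of $j$-codes and all $e_j$ values occur in it. Let $P_*$ say that the
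team is $j$-complete for some $j$. This is bisimulation-invariant.

Let $Y_i(x)$ be the tree-shaped $i$-code of $x$ in which each inner node has
exactly one child of each value. It has at most $e_i^2$ nodes, by induction and
$1+e_i^3\le4^{e_i}$. For $j=k+1$, the union of all $Y_j(x)$, with the roots as the
team, is in $P_*$. Adding a loop at every leaf gives a $k$-bisimilar pair that
contains no code. So $P_*$ is not $k$-invariant for any $k$.

On $n$ worlds, only indices $j$ with $e_j\le n$ matter, and these satisfy
$j\le\log^*n$. Fix such a $j$. For $i\le j$ we build circuits $E_i(w,x)$ that test
whether $w$ has value $x$, \emph{provided that} $w$ is an $i$-code. Let
$i_0=\max\{0,j-d-1\}$.

For $i\le i_0$, let $E_i(w,x)$ say that there is an edge-preserving map from
$Y_i(x)$ to the model that sends the root to $w$ and preserves the truth value of
$p$ at all other nodes. This is correct on $i$-codes, by induction on $i$. It is a
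disjunction of at most $n^{e_i^2}$ conjunctions of literals, and
$e_i^2\le(\lg^{(d+1)}n)^2\le2\lg^{(d)}n$. For $i_0\le i<j$, put
\[E_{i+1}(w,x)=\bigwedge_{v}\bigwedge_{a<e_i}
\bigl(\neg R(w,v)\vee\neg E_i(v,a)\vee p^{x_a}(v)\bigr),\]
where $p^1=p$ and $p^0=\neg p$. This is correct on $(i+1)$-codes. The circuit
$E_{i_0+1}$ has depth at most $4$. From then on $\neg E_i$ has an OR gate on top,
which merges with the disjunction around it, so each further level adds one to the
depth. Thus all $E_i$ have depth at most $d+4$. Each level above $i_0$ adds only
polynomially many gates.

Let $A_l(w)$ say that a path with exactly $l$ edges leads from $T$ to $w$, where
$l\le j$. If $\log^*n\le\lg^{(d)}n$, we compute it in depth $2$ by listing all
paths. Otherwise $d\ge\log^*n-\log^*\log^*n$, and repeated squaring computes it in
polynomial size and depth $O(\log\log^*n)\le d$.

The team is $j$-complete if and only if the following conditions hold:
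\begin{enumerate}[(a)]
\item No world satisfying $A_j$ has a successor.
\item For all $i<j$, all $w$ with $A_{j-i-1}(w)$ and all $a<e_i$, some successor
      $v$ of $w$ satisfies $E_i(v,a)$, and no two such successors disagree on $p$.
\item For each $x<e_j$, some $w\in T$ satisfies $E_j(w,x)$.
\end{enumerate}
Indeed, (a) says that the worlds satisfying $A_j$ are $0$-codes. If those
satisfying $A_{j-i}$ are $i$-codes, then $E_i$ is correct on them, and (b) for
this $i$ says exactly that those satisfying $A_{j-i-1}$ are $(i+1)$-codes. Given
(a) and (b), condition (c) says that all values occur in $T$. The conjunction of
the three conditions has depth at most $d+7$, and the disjunction over $j$ adds one
layer.
\end{proof}

\begin{corollary}\label{cor:threshold}
Every bisimulation-invariant team property with polynomial-size circuits of depth
at most $\log^*n-\log^*\log^*n-9$, for all large $n$, is \MTL-definable on finite
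models. This is false for depth $\log^*n+8$.
\end{corollary}

\begin{proof}
For $d=\log^*n-\log^*\log^*n-9$ we have
$\log^*(\lg^{(d+8)}n)=\log^*\log^*n+1$. Hence $\lg^{(d+8)}n>\log^*n$, and (iv)
holds. For the second claim, take $d=\log^*n$ in Theorem~\ref{thm:upper}.
\end{proof}

\subsection{The Exact Modal Depth for First-Order Sentences}

Definition~\ref{def:product} and Lemma~\ref{lem:lanes} also make sense for
infinite models. Together with the distance-halving strategy from Otto's proof
\cite{Otto04}, they give the optimal quantitative form of the theorem
of~\cite{KMSV}.

\begin{theorem}
Over all models, and likewise over finite models, every bisimulation-invariant
first-order sentence of quantifier rank $q\ge1$ is equivalent to an \MTL-formula
of modal depth at most $2^q-2$. This bound is optimal for every $q$.
\end{theorem}

\begin{proof}
Let $K=2^q-2$ and $(M_1,T_1)\bis K(M_2,T_2)$. Let $B$ be the lane graph of length
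$K$ with two straight lanes, lane $i$ having exit $i$. The structures $M[B,1]$ and
$M[B,2]$ are finite if $M_1$ and $M_2$ are. By Lemma~\ref{lem:lanes} and
Proposition~\ref{prop:kmsv}, it suffices to show that Duplicator wins the
$q$-round Ehrenfeucht--Fra\"iss\'e game on them.

Give each triple the level of its layer, and give the copies of $M_1$ and $M_2$
level $K+1$. Edges join levels that differ by at most one. Swapping the lanes is an
isomorphism between the parts of level at most $K$. The identity is an isomorphism
between the parts of level at least $1$.

Duplicator keeps integers $a<b$, initially $-1$ and $K+2$, such that
$b-a\ge2^j+1$ when $j$ rounds remain. Each pebbled pair either has level at most
$a$ and is matched by the swap, or has level at least $b$ and is matched by the
identity. If Spoiler plays at a level $l$ with $a<l<b$, then $b-l$ or $l-a$ is at
least $2^{j-1}+1$. Duplicator sets $a=l$ in the first case and $b=l$ otherwise,
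and answers accordingly. Throughout the game $b-a\ge2$, $a\le K$ and $b\ge1$. So
both maps are used only where they are isomorphisms, and no edge joins the two
groups of pebbles. Hence Duplicator wins.

For optimality, let $q\ge2$. The existence of a path with exactly $2^j$ edges from
$x$ to $y$ is expressible with rank $j$. By induction, so are ``a path with
exactly $2^j-1$ edges leads from $T$ to $y$'' and ``a path with exactly $2^j-1$
edges leads from $y$ to a world satisfying $p$''. Take $j=q-1$ and quantify $y$ in
their conjunction. The resulting sentence has rank $q$ and says that a path with
exactly $2^q-2$ edges leads from $T$ to $p$. It is bisimulation-invariant. Two
paths of this length that differ only in the value of $p$ at the end show that it
is not $(2^q-3)$-invariant.
\end{proof}

\section{Conclusion}

A bisimulation-invariant team property of finite models is of one of two kinds.
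\begin{itemize}
\item It is definable in \MTL, and then it is in \AC.
\item For infinitely many $n$, every circuit of depth $d$ and size $n^c$ that
      decides it on $n$ worlds has $\max\{c,d\}>\lg^{(d+8)}n$.
\end{itemize}
The property $P_*$ is of the second kind and comes within a constant number of
logarithms of this bound. Some questions remain open.
\begin{enumerate}
\item Can $\max\{c,d\}$ be replaced by $c$ in Theorem~\ref{thm:main}, for
      $d\le\log^*n-O(1)$ and with another constant in place of $8$? In particular,
      can the term $\log^*\log^*n$ be removed from
      Corollary~\ref{cor:threshold}? It arises because the parameter $r$ in
      Proposition~\ref{prop:small} must bound the height of the tree and the depth
      of the circuit.
\item Does the characterization hold for constant-depth circuits with modular
      counting gates? The reduction in Proposition~\ref{prop:depth} is a
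      projection. It would therefore suffice to show that, at each fixed depth,
      the size exponent of distance-$k$ connectivity for such circuits is
      unbounded in $k$.
\item What is the exact modal depth needed for order-invariant or Arb-invariant
      sentences of quantifier rank $q$?
\end{enumerate}

\appendix
\section{Small-Distance Connectivity and Sunflowers}\label{app}

The input of \emph{distance-$k$ connectivity} is the adjacency matrix of an
undirected graph on $\nu$ vertices, two of which are distinguished. The question
is whether a path of length at most $k$ joins them. Ajtai \cite{Ajtai89} showed
that this problem is not in \AC{} when $k\to\infty$. We use the following
quantitative bound, with the constants of its $\Omega$-notation written out.

\begin{theorem}[{Chen, Oliveira, Servedio and Tan \cite[Theorem 1]{COST}}]
\label{thm:cost}
There are constants $\varepsilon\in(0,1]$ and $\nu_0$ such that, for all
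$\nu\ge\nu_0$, $2\le k\le\nu^{1/5}$ and $d\ge1$, every depth-$d$ circuit for
distance-$k$ connectivity on $\nu$ vertices has size at least
$\nu^{\varepsilon k^{1/d}/d}$.
\end{theorem}

The proof of Lemma~\ref{lem:switch} uses the sunflower lemma.

\begin{theorem}[Erd\H{o}s and Rado \cite{ER}]\label{thm:sunflower}
Among more than $t!\,b^t$ distinct sets with at most $t$ elements each, there are
$b+1$ whose pairwise intersections are all equal.
\end{theorem}

\end{document}
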